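\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MC}{\mathsf{MC}}
\renewcommand{\exp}{\mathsf{exp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\free}{\widehat{\mathbb{L}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mn}[2]{#1(\!(#2)\!)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the integral homology of Maurer--Cartan spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Maurer--Cartan space of a complete dg Lie algebra over $\QQ$ need not be a rational space. Its second integral homology group has free summands of every finite rank as soon as the Lie algebra has a quotient with two more generators than relations. Hence the Bousfield--Kan $\QQ$-completion of a finite complex, or the realization of its Sullivan model, can have non-trivial mod $p$ homology for every prime $p$. This answers a question of F\'elix and Halperin. We also prove that a closed orientable surface of genus at least two admits no rational homology equivalence to a rational space, and that Bousfield's rational homology localization can have torsion in its homology.
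\end{abstract}

\maketitle

\section{Introduction}
The Maurer--Cartan space $\MC_\bullet(L)$ of Hinich \cite{Hinich} and Getzler \cite{Getzler} turns a complete dg Lie algebra $L$ into a homotopy type. Berglund \cite{Berglund} shows that it deloops the exponential group, and deduces that it inverts Quillen's functor \cite{Quillen} when $L$ is positively graded. If elements of degree zero are allowed, then one obtains the Bousfield--Kan completions $\QQ_\infty X$ of arbitrary connected spaces \cite{BFMT,FFM}, and this is the basis for rational homotopy theory beyond nilpotent spaces.

Call a connected space \emph{rational} if its reduced integral homology is a $\QQ$-vector space or, equivalently, if its reduced mod $p$ homology vanishes for all primes $p$. The homotopy groups of a Maurer--Cartan space are uniquely divisible, so the space is rational whenever it is nilpotent. Whether it is always rational is a question raised by F\'elix and Halperin \cite{FH-survey,FH}, in the language of Sullivan algebras.

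We show that the answer is no. If $L$ maps onto a complete Lie algebra with $n$ generators and at most $n-2$ relations, then $H_2(\MC_\bullet(L);\ZZ)$ has free summands of every finite rank (Theorem \ref{thm:main}). This applies to $\QQ_\infty X$ for every connected finite complex with $b_1(X)\geq b_2(X)+2$. For a wedge of two circles, $H_2(\QQ_\infty X;\FF_p)$ has the dimension of the continuum (Theorem \ref{thm:free}).

No other construction can do better. If $\Sigma$ is a closed orientable surface of genus at least two and $\Sigma\to Y$ is \emph{any} rational homology equivalence, then the fundamental class generates an infinite cyclic direct summand of $H_2(Y;\ZZ)$ (Theorem \ref{thm:surface}). We also find that Bousfield's homology localizations away from $p$ can have non-trivial mod $p$ homology (Theorem \ref{thm:localization}), and that Milnor's conjecture on the homology of Lie groups made discrete does not extend to Banach--Lie groups (Theorem \ref{thm:milnor}).

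The difficulty is to produce integral cohomology classes on a group $G$ that is an inverse limit of nilpotent groups with no mod $p$ homology. We first extend Fox derivatives to derivations of $G$ with values in the Malcev--Neumann skew field $\mn{\QQ}{G}$. Such a derivation is the coboundary of a function $G\to \QQ$, and rounding this function down yields a derivation with integer coefficients. The classes we need are cup products of two rounded derivations.

\section{Complete Lie algebras}
Fix a field $\kk$ of characteristic zero. We follow the conventions of \cite{Berglund} for complete dg Lie algebras. A \emph{complete Lie algebra} is one that is concentrated in degree zero. For such a Lie algebra $\g$, the Baker--Campbell--Hausdorff formula defines a group $\exp(\g)$, whose elements we write as $e^\xi$ with $\xi\in\g$. Every element has a unique $n$th root for each $n\geq1$. By \cite[Theorem 5.2]{Berglund}, there is a natural weak equivalence
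\begin{equation} \label{eq:deloop}
\MC_\bullet(\g)\simeq K(\exp(\g),1).
\end{equation}
Homology, cohomology and derivations of groups always refer to the underlying discrete groups.

Let $\free(\xi_1,\ldots,\xi_n)$ be the free Lie algebra over $\kk$, completed with respect to bracket length. We say that $\g$ is \emph{finitely presented} if it is a quotient
\begin{equation} \label{eq:presentation}
\g=\free(\xi_1,\ldots,\xi_n)/(r_1,\ldots,r_m)
\end{equation}
by the closed ideal generated by finitely many elements, with the induced filtration $F^i\g$. It has \emph{deficiency at least two} if one can take $m\leq n-2$. A finitely presented group $\Gamma=\langle x_1,\ldots,x_n\mid w_1,\ldots,w_m\rangle$ gives an example, with $r_l=\log w_l(e^{\xi_1},\ldots,e^{\xi_n})$. The homomorphism $\Gamma\to\exp(\g)$ that sends $x_j$ to $e^{\xi_j}$ is the \emph{Malcev completion} of $\Gamma$ over $\kk$.

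In this section and the next two, $\g$ is finitely presented, and we write
$$G=\exp(\g),\qquad N_i=\exp(F^i\g),\qquad \g_i=\g/F^i\g,\qquad G_i=G/N_i=\exp(\g_i).$$
The Lie algebra $\g_i$ is nilpotent and finite dimensional. Let $U_i$ be the completion of its universal enveloping algebra at the augmentation ideal.

\begin{lemma} \label{lemma:ore}
\begin{enumerate}
\item The ring $U_i$ is a left and right Noetherian domain. In particular, it has a skew field of fractions $D_i$.
\item The ring homomorphism $\QQ G_i\to U_i$ given by the exponential series is injective.
\item A matrix over $\QQ G_i$ has the same rank over all skew fields that contain $\QQ G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\g_i$ embeds in $U_i$ and the associated graded ring of $U_i$ is the enveloping algebra of the associated graded of $\g_i$. This is a Noetherian domain, and (1) follows by completeness. The elements of $G_i$ are distinct group-like elements of $U_i$. They define distinct characters of the continuous dual algebra of $U_i$, so they are linearly independent, which gives (2). Finally, $\QQ G_i$ is a directed union of group rings of finitely generated nilpotent groups. These are Noetherian, and they are domains by (2). Thus $\QQ G_i$ is an Ore domain, and every skew field containing it contains its skew field of fractions.
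\end{proof}

A \emph{derivation} from a group $\Gamma$ to a left $\Gamma$-module $M$ is a map $d\colon\Gamma\to M$ such that
$$d(gh)=d(g)+g\,d(h).$$
We denote the group of derivations by $\Der(\Gamma,M)$. Let $G$ act on $D_i$ by left multiplication. Then $\Der(G,D_i)$ is a right $D_i$-vector space.

\begin{definition}
Let $\Gamma$ be a finitely presented group. We call a homomorphism $\rho\colon\Gamma\to G$ \emph{independent} if the linear map
$$\rho^*\colon\Der(G,D_i)\to\Der(\Gamma,D_i)$$
is surjective for infinitely many $i$.
\end{definition}

Throughout the paper, $\Phi$ denotes the free group on two generators $x,y$.

\begin{proposition} \label{prop:independent}
\begin{enumerate}
\item The Malcev completion of a finitely presented group is independent.
\item If $\g$ has deficiency at least two, then there is an independent homomorphism $\Phi\to G$.
\end{enumerate}
\end{proposition}

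\begin{proof}
Fix $i$ and a presentation \eqref{eq:presentation}. The semidirect product $U_i\rtimes\g_i$, with $U_i$ viewed as an abelian ideal, is pronilpotent, and its exponential group is $U_i\rtimes G_i$. A vector $v\in U_i^n$ determines a continuous morphism
$$\varphi_v\colon\free(\xi_1,\ldots,\xi_n)\to U_i\rtimes\g_i,\qquad \xi_j\mapsto(v_j,\xi_j).$$
The first component of $\varphi_v(r_l)$ is right $U_i$-linear in $v$, and the second is zero. So there is an $m\times n$ matrix $a$ over $U_i$ such that $\varphi_v$ factors through $\g$ if and only if $av=0$. In that case, exponentiation gives a homomorphism $G\to U_i\rtimes G_i$. Its first component is a derivation $d_v\colon G\to U_i$, and
$$d_v(e^{\xi_j})=u_jv_j,\qquad\text{where } u_j=\sum_{t\geq0}\frac{\xi_j^t}{(t+1)!}\text{ is a unit of }U_i.$$

Suppose that $\rho\colon\Gamma\to G$ is a Malcev completion and that $d\in\Der(\Gamma,D_i)$. After multiplying $d$ on the right by a common denominator, we may assume that all $d(x_j)$ lie in $U_i$. Put $v_j=u_j^{-1}d(x_j)$. Then $\exp(\varphi_v)$ sends $e^{\xi_j}$ to $(d(x_j),e^{\xi_j})$. These elements satisfy the relations of $\Gamma$, so $\varphi_v$ factors through $\g$ and $\rho^*d_v=d$. This proves (1).

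If $m\leq n-2$, then the kernel of $a$ on $D_i^n$ has dimension at least two, and it is spanned by vectors in $U_i^n$. Hence the image of the map $\Der(G,D_i)\to D_i^n$ given by evaluation at $e^{\xi_1},\ldots,e^{\xi_n}$ has dimension at least two. It therefore projects onto $D_i^2$ for some pair of coordinates $j\neq j'$. One pair works for infinitely many $i$, and we send $x$ and $y$ to $e^{\xi_j}$ and $e^{\xi_{j'}}$.
\end{proof}

\begin{remark}
The first part is close to results of Cochran and Harvey \cite{CH} on the effect of rationally $2$-connected homomorphisms on first homology with coefficients in Ore fields.
\end{remark}

\section{Malcev--Neumann series}
The subgroups $N_i$ form a central series of $G$ with trivial intersection and torsion-free abelian quotients. Choose a translation invariant total order on each $N_i/N_{i+1}$, and declare an element of $N_i\setminus N_{i+1}$ to be greater than $1$ if its class is positive. This defines a total order on $G$ that is invariant under left and right multiplication. We call it a \emph{standard order}. The same rule orders $G_i$, and the projection $G\to G_i$ is weakly monotone. The reverse of a standard order is standard.

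For a commutative ring $R$, let $\mn{R}{G}$ be the set of formal sums $\sum_{g\in G}a_gg$, with $a_g\in R$, whose support is well-ordered. We recall two facts about ordered groups, due to Neumann \cite{Neumann} (see also \cite[\S13.2]{Passman}).
\begin{itemize}
\item[(N1)] If $A$ and $B$ are well-ordered subsets, then so is $AB$, and each element has only finitely many factorizations $ab$ with $a\in A$ and $b\in B$.
\item[(N2)] If $A$ is a well-ordered set of elements greater than $1$, then $\bigcup_t A^t$ is well-ordered, and each element is the product of only finitely many finite sequences from $A$.
\end{itemize}
By (N1), $\mn{R}{G}$ is a ring. By (N2), if $b$ is supported on elements greater than $1$, then $1-b$ has inverse $\sum_{t\geq0}b^t$. So a series is invertible if its leading coefficient is. In particular, $\mn{\QQ}{G}$ and $\mn{\FF_p}{G}$ are skew fields, and $g-h$ is a unit of $\mn{\ZZ}{G}$ whenever $g\neq h$.

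\begin{proposition} \label{prop:rank}
The rank over $\mn{\QQ}{G}$ of a finite matrix with entries in $\QQ G$ equals its rank over $D_i$ for all sufficiently large $i$.
\end{proposition}

\begin{proof}
Let $S_i\subseteq\mn{\QQ}{G}$ consist of the series whose support meets each coset of $N_i$ in a finite set. By (N1) for the group $G_i$, this is a subring, and summation over cosets defines a ring homomorphism
$$\epsilon_i\colon S_i\to\mn{\QQ}{G_i}$$
that extends the projection $\QQ G\to\QQ G_i$. We have $S_i\subseteq S_{i+1}$.

We claim that $S=\bigcup_iS_i$ is a skew field. Up to a monomial factor, a non-zero element of $S_i$ has the form $1-b$, with $b$ supported on elements greater than $1$. Only finitely many of these lie in $N_i$, so none of them lies in $N_j$ when $j$ is large. The image of the support of $b$ in $G_j$ then consists of elements greater than $1$, and (N2) for $G_j$ shows that $\sum_tb^t\in S_j$. This proves the claim.

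Now let $M$ be a matrix over $\QQ G$. There are invertible matrices $P,Q$ over $S$ such that $PMQ$ consists of an $r\times r$ identity block and zeros elsewhere, and $r$ is the rank of $M$ over $\mn{\QQ}{G}$. For large $i$, the entries of $P^{\pm1}$ and $Q^{\pm1}$ lie in $S_i$. Applying $\epsilon_i$, we see that $M$ has rank $r$ over $\mn{\QQ}{G_i}$. By Lemma \ref{lemma:ore}, it also has rank $r$ over $D_i$.
\end{proof}

\begin{remark}
This argument is essentially that of Eizenbud and Lichtman \cite{EL}. More general approximation theorems for ranks are due to Jaikin-Zapirain \cite{JZ-universality}, who has also used such ranks to embed free $\QQ$-groups in Malcev completions \cite{JZ-Q}.
\end{remark}

\section{Derivations with integer coefficients}
Fix a standard order on $G$. The next lemma is the step that takes us out of characteristic zero.

\begin{lemma} \label{lemma:rounding}
For every derivation $d\colon G\to\mn{\QQ}{G}$, there is a derivation $d^\flat\colon G\to\mn{\ZZ}{G}$ such that $d^\flat(h)=d(h)$ whenever $d(h)$ has integer coefficients.
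\end{lemma}

\begin{proof}
Let $f(g)\in\QQ$ be the coefficient of $1$ in $d(g)$. The identity $d(gh)-d(g)=g\,d(h)$ shows that $f(gh)-f(g)$ is the coefficient of $g^{-1}$ in $d(h)$, so
$$d(h)=\sum_{g\in G}\big(f(gh)-f(g)\big)g^{-1}.$$
Define
$$d^\flat(h)=\sum_{g\in G}\big(\lfloor f(gh)\rfloor-\lfloor f(g)\rfloor\big)g^{-1}.$$
The support of $d^\flat(h)$ is contained in that of $d(h)$, so it is well-ordered. The substitution $u=gh$ gives
$$d^\flat(hh')-d^\flat(h)=\sum_{u\in G}\big(\lfloor f(uh')\rfloor-\lfloor f(u)\rfloor\big)hu^{-1}=h\,d^\flat(h'),$$
so $d^\flat$ is a derivation. The last assertion holds because $\lfloor q\rfloor-\lfloor q'\rfloor=q-q'$ when $q-q'$ is an integer.
\end{proof}

A \emph{right derivation} is a map $d'$ to a right module such that $d'(gh)=d'(g)h+d'(h)$.

\begin{theorem} \label{thm:extension}
Let $\rho\colon\Gamma\to G$ be independent. Every derivation $\Gamma\to\mn{\ZZ}{G}$ is the composite of $\rho$ with a derivation $G\to\mn{\ZZ}{G}$. The same holds for right derivations.
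\end{theorem}

\begin{proof}
By Lemma \ref{lemma:rounding}, it suffices to extend a given derivation $d$ to a derivation $\delta\colon G\to\mn{\QQ}{G}$. Choose a finite presentation of $\Gamma$ with generators $x_1,\ldots,x_n$, and let $J$ be the image under $\rho$ of its matrix of Fox derivatives. For any $G$-module $M$, evaluation at the generators identifies $\Der(\Gamma,M)$ with the set of $v\in M^n$ such that $Jv=0$. Let $v$ be the vector corresponding to $d$. We have to solve the linear equations
$$\delta(gh)=\delta(g)+g\,\delta(h),\qquad\delta(\rho(x_j))=v_j,$$
in the unknowns $\delta(g)$, $g\in G$. A linear system over a skew field is solvable if all its finite subsystems are. A finite subsystem has the form $Au=Bv$, where $u$ is a vector of unknowns and $A,B$ are matrices over $\ZZ G$ that do not depend on $v$.

Let $E$ be a skew field with a ring homomorphism $\QQ G\to E$. Counting dimensions of kernels, one sees that $Au=Bv$ is solvable for every $v\in E^n$ with $Jv=0$ if and only if
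$$\rk_E\begin{pmatrix}A&-B\\0&J\end{pmatrix}=\rk_EA+\rk_EJ.$$
Since $\rho$ is independent, this holds for $E=D_i$ for infinitely many $i$. By Proposition \ref{prop:rank}, it holds for $E=\mn{\QQ}{G}$, as required.

For right derivations, note that $g\mapsto g^{-1}$ induces an anti-isomorphism $\iota$ from $\mn{\ZZ}{G}$ to the ring of series for the reverse order. A map $d'$ is a right derivation if and only if $g\mapsto\iota d'(g^{-1})$ is a derivation. So the second statement follows from the first, applied to the reverse order.
\end{proof}

\begin{lemma} \label{lemma:cocycle}
Let $d$ be a derivation and $d'$ a right derivation from $G$ to $\mn{\ZZ}{G}$. Then
$$c(g,h)=d'(g)\,d(h)$$
is a $2$-cocycle on $G$ with values in $\mn{\ZZ}{G}$, viewed as a trivial module. Hence, for each $u\in G$, the coefficient of $u$ in $c$ defines a class $c_u\in H^2(G;\ZZ)$.
\end{lemma}

\begin{proof}
We have
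\begin{align*}
c(gh,l)-c(g,hl)&=\big(d'(g)h+d'(h)\big)d(l)-d'(g)\big(d(h)+h\,d(l)\big)\\
&=c(h,l)-c(g,h).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The passage between derivations and functions in Lemma \ref{lemma:rounding} is borrowed from the theory of ends of groups (see e.g.~\cite{DD}), with well-ordered sets in place of finite sets. The cocycle $c$ is a cup product. On a surface it is a form of the equivariant intersection pairing, whose description by Fox calculus is classical (see e.g.~\cite{MT}).
\end{remark}

\section{Homology of Maurer--Cartan spaces} \label{sec:homology}
Suppose that $\g$ has deficiency at least two. Fix a standard order on $G=\exp(\g)$ and an independent homomorphism $\rho\colon\Phi\to G$, as in Proposition \ref{prop:independent}(2).

The map $\rho$ is injective. Indeed, by Theorem \ref{thm:extension} the two Fox derivatives $\Phi\to\ZZ G$ factor through $\rho$, so they vanish on $N=\ker\rho$. Their restriction to $N$ describes the inclusion of $N/[N,N]$ into the $1$-chains of the covering graph of $S^1\vee S^1$ associated to $N$. Thus the free group $N$ is perfect, hence trivial.

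We regard $\Phi$ as a subgroup of $G$. Replacing generators by their inverses if necessary, we may assume that $x,y>1$. When $\g=\free(\xi,\eta)$, we take $x=e^\xi$ and $y=e^\eta$ and choose the order accordingly. By Theorem \ref{thm:extension}, there are a derivation $d$ and a right derivation $d'$ from $G$ to $\mn{\ZZ}{G}$ with
$$d(x)=1,\quad d(y)=0,\qquad d'(x)=0,\quad d'(y)=1.$$
Let $c$ be the associated cocycle.

We evaluate $c$ on the following chains. Let $p$ be a prime, and let $a,b,s$ be elements of a group such that $s^p=a^pb^p$. In the bar complex, where $\partial[g|h]=[g]+[h]-[gh]$, set
$$z(a,b)=\sum_{j=1}^{p-1}\Big([s^j|s]-[a^j|a]-[b^j|b]\Big)-[a^p|b^p].$$
Then
\begin{equation} \label{eq:boundary}
\partial z(a,b)=p\big([s]-[a]-[b]\big),
\end{equation}
so $z(a,b)$ is a cycle modulo $p$. In an exponential group, $s$ exists and is determined by $a$ and $b$.

\begin{lemma} \label{lemma:evaluation}
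\begin{enumerate}
\item Let $a,b\in\Phi$ and suppose that $w=a^pb^p\neq1$. In $\mn{\FF_p}{G}$,
$$\langle c,z(a,b)\rangle=d'(w)\,(w-1)^{-1}d(w)+\varepsilon$$
for some $\varepsilon\in\FF_p\Phi$. If $a$ is a power of $x$ and $b$ is a power of $y$, then $\varepsilon=0$.
\item Let $w_m=x^{pm}y^p$ for $m\geq1$. Modulo $p$,
$$\langle c_{w_l},z(x^m,y)\rangle=\begin{cases}-1&\text{if }l=m,\\0&\text{if }l\neq m.\end{cases}$$
In particular, the classes of the $z(x^m,y)$ are linearly independent in $H_2(G;\FF_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $z(a,b)$ that do not involve $s$ contribute an element $\varepsilon$ of $\FF_p\Phi$, since $d$ and $d'$ map $\Phi$ into $\ZZ\Phi$. They contribute zero in the special case, since $d'$ vanishes on powers of $x$ and $d$ vanishes on powers of $y$.

For the remaining terms, we use
$$d(s^j)=(1+s+\cdots+s^{j-1})\,d(s),\qquad d'(s^j)=d'(s)\,(1+s+\cdots+s^{j-1}),$$
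together with the following polynomial identities in characteristic $p$:
$$1+s+\cdots+s^{p-1}=(s-1)^{p-1},\qquad\sum_{j=1}^{p-1}(1+s+\cdots+s^{j-1})=(s-1)^{p-2}.$$
Since $s^p=w\neq1$, we obtain
$$\sum_{j=1}^{p-1}d'(s^j)\,d(s)=d'(s)\,(s-1)^{p-2}d(s)=d'(w)\,(s-1)^{-p}d(w),$$
and $(s-1)^p=w-1$. This proves (1).

We have $d(w_m)=\sum_{i<pm}x^i$ and $d'(w_m)=\sum_{j<p}y^j$. As $w_m>1$, the first part gives
\begin{equation} \label{eq:value}
\langle c,z(x^m,y)\rangle=-\sum_{j=0}^{p-1}\sum_{t\geq0}\sum_{i=0}^{pm-1}y^j\,w_m^t\,x^i.
\end{equation}
The words in this sum are distinct elements of $\Phi$. The word $w_l$ occurs among them if and only if $l=m$, which proves (2).
\end{proof}

\begin{lemma} \label{lemma:lift}
In the group $\exp(\free(\xi,\eta))$, each chain $z(a,b)$ is congruent modulo $p$ to an integral cycle.
\end{lemma}

\begin{proof}
Every element of $N_2$ is a product of two commutators $[x,u][y,v]$. This is seen by successive approximation: an error in $N_{i+1}/N_{i+2}$ is removed by multiplying $u$ and $v$ by elements of $N_i$, because brackets of length $i+1$ are spanned by brackets of $\xi$ and $\eta$ with elements of length $i$. Since $s(ab)^{-1}\in N_2$, the chain $[s]-[a]-[b]$ is therefore the boundary of an integral chain $e$. By \eqref{eq:boundary}, $z(a,b)-pe$ is a cycle.
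\end{proof}

\begin{theorem} \label{thm:main}
Let $L$ be a complete dg Lie algebra over a field of characteristic zero. Suppose that there is a continuous morphism $L\to\g$, surjective on cycles of degree zero, to a complete Lie algebra of deficiency at least two. Then
\begin{enumerate}
\item $H_2(\MC_\bullet(L);\ZZ)$ has a direct summand isomorphic to $\ZZ^n$ for every $n$;
\item $H_2(\MC_\bullet(L);\FF_p)$ is infinite dimensional for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lift $\log x,\log y\in\g$ to cycles of $L$. This defines morphisms $\free(\xi,\eta)\to L\to\g$. Fix a prime $p$. Using \eqref{eq:deloop} and the classes $c_{w_1},\ldots,c_{w_n}$, we get homomorphisms
$$H_2\big(\exp(\free(\xi,\eta));\ZZ\big)\to H_2(\MC_\bullet(L);\ZZ)\to H_2(G;\ZZ)\to\ZZ^n.$$
By Lemma \ref{lemma:lift} and Lemma \ref{lemma:evaluation}(2), the composite is surjective modulo $p$. Hence the image of $H_2(\MC_\bullet(L);\ZZ)$ in $\ZZ^n$ is a free abelian group of rank $n$, and it splits off. The second statement follows from the first by the universal coefficient theorem.
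\end{proof}

\begin{corollary} \label{cor:completion}
Let $X$ be a connected finite complex. Suppose that $b_1(X)\geq b_2(X)+2$, or that $\pi_1(X)$ maps onto a free group of rank two. Then $H_2(\QQ_\infty X;\ZZ)$ has free summands of every finite rank. The same is true of the realization of the minimal Sullivan model of $X$.
\end{corollary}

\begin{proof}
Let $L$ be the minimal Lie model of $X$. It is free as a complete graded Lie algebra on the desuspension of $\widetilde H_*(X;\QQ)$, and $\MC_\bullet(L)\simeq\QQ_\infty X$; see \cite[\S8.4 and Chapter 11]{BFMT} or \cite{FFM}. So $L$ maps onto a complete Lie algebra with $b_1(X)$ generators and $b_2(X)$ relations, and Theorem \ref{thm:main} settles the first case. This case includes $S^1\vee S^1$, which is a homotopy retract of $X$ in the second case. The realization of the Sullivan model is weakly equivalent to $\QQ_\infty X$ by \cite[Theorem 12.2]{BG}.
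\end{proof}

For example, the corollary applies to every connected finite $2$-complex of negative Euler characteristic. For the wedge of two circles, we can determine the size of the mod $p$ homology group.

\begin{theorem} \label{thm:free}
Let $\kk=\QQ$ and $G=\exp(\free(\xi,\eta))$, so that $K(G,1)\simeq\QQ_\infty(S^1\vee S^1)$. For every prime $p$, the vector spaces
$$H_2(G;\FF_p)\qquad\text{and}\qquad V=\big(H_2(G;\ZZ)/\text{torsion}\big)\otimes\FF_p$$
have dimension $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Both have cardinality at most $2^{\aleph_0}$, and $V$ is a subquotient of $H_2(G;\FF_p)$. So it suffices to find $2^{\aleph_0}$ elements of $V$. Let $\zeta$ be an integral cycle congruent to $z(x,y)$ modulo $p$. Let $A$ be the group of continuous automorphisms of $\g=\free(\xi,\eta)$ that induce the identity on $\g/F^2\g$. It is the limit of a tower of countable groups, hence a Polish group, and it acts continuously on $G$. Let $A'$ be the stabilizer of the class of $\zeta$ in $V$.

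An automorphism $\alpha$ lies in $A'$ if and only if there are an integer $q\geq1$, a $2$-cycle $e$ and a $3$-chain $e'$ with $q(\alpha\zeta-\zeta-pe)=\partial e'$. Once $q$ and the lists of coefficients of $e$ and $e'$ are fixed, this is a Borel condition on $\alpha$ and on the finitely many elements of $G$ that occur in $e$ and $e'$. Thus $A'$ is analytic, and so it has the Baire property. By Pettis's theorem it is open or meagre, and if it is meagre then it has $2^{\aleph_0}$ cosets by Mycielski's theorem (see \cite[9.9, 19.1 and 21.6]{Kechris}). It remains to show that $A'$ is not open.

For $t\in[\Phi,\Phi]$ with $t\neq1$, let $\alpha_t\in A$ send $x$ to $txt^{-1}$ and fix $y$. Taking $t$ deep in the lower central series makes $\alpha_t$ arbitrarily close to the identity. Suppose that $\alpha_t\in A'$. Evaluation of $c$ defines a map $V\to\mn{\FF_p}{G}$, so
$$\langle c,z(x,y)\rangle=\langle c,z(txt^{-1},y)\rangle.$$
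Put $w=x^py^p$ and $w'=tx^pt^{-1}y^p$. By \eqref{eq:value}, the support of the left hand side contains all positive powers of $w$. By Lemma \ref{lemma:evaluation}(1), the support of the right hand side is covered by finitely many sets $g\langle w'\rangle h$ with $g,h\in\Phi$. Two powers of $w$ lie in the same such set, so $w^k$ is conjugate in $\Phi$ to $(w')^l$ for some $k\neq0$ and some $l$. Abelianizing gives $k=l$, and uniqueness of roots shows that $w$ is conjugate to $w'$.

On the other hand, $t$ is not of the form $y^jx^i$. So $t=y^jt_0x^i$, where $t_0$ is a reduced word that begins with $x^{\pm1}$ and ends with $y^{\pm1}$. Then $w'$ is conjugate to the cyclically reduced word $t_0x^pt_0^{-1}y^p$, which is longer than $w$. This is a contradiction.
\end{proof}

\begin{remark}
F\'elix and Halperin prove that the realization of a minimal Sullivan algebra with finitely many generators of degree one is rational \cite[Proposition 2]{FH}. In \cite{FH-survey} they point out that the general question is open even for the models of what they call Sullivan spaces. Finite wedges of circles are Sullivan spaces, so Corollary \ref{cor:completion} gives a negative answer in that setting too.

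The closest earlier results are due to Ivanov and Mikhailov \cite{IM-Q}. They prove that $H_2(G;\QQ)$ is uncountable for the group $G$ of Theorem \ref{thm:free}, which the statement about $V$ recovers. They also prove that the second mod $p$ homology is uncountable for the integral pronilpotent completion of $\Phi$, and in \cite{IM-p} for its pro-$p$ completion. Unlike $G$, these two groups are not $p$-divisible. Their classes are detected in metabelian quotients. This cannot be done for mod $p$ classes of $G$, since the exponential group of a solvable complete Lie algebra is an iterated extension of vector spaces and has no reduced mod $p$ homology. For recent work on the rational homology of $\QQ$-completions, see \cite{BF,Golub}.
\end{remark}

\section{Surfaces}
The wedge of two circles does admit a rational homology equivalence to a rational space, namely to the wedge of two rational circles. For surfaces there is no such substitute for the completion.

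\begin{theorem} \label{thm:surface}
Let $\Sigma$ be a closed orientable surface of genus at least two.
\begin{enumerate}
\item Let $\pi_1(\Sigma)\to G$ be the Malcev completion over a field of characteristic zero. The induced map $H^2(G;\ZZ)\to H^2(\Sigma;\ZZ)$ is surjective.
\item Let $f\colon\Sigma\to Y$ be a map to a connected space that is bijective on $H_1(-;\QQ)$ and surjective on $H_2(-;\QQ)$. Then $f_*[\Sigma]$ generates an infinite cyclic direct summand of $H_2(Y;\ZZ)$.
\end{enumerate}
In particular, there is no rational homology equivalence from $\Sigma$ to a rational space.
\end{theorem}

\begin{proof}
Write $\Gamma=\pi_1(\Sigma)=\langle a_1,b_1,\ldots,a_n,b_n\mid[a_1,b_1]\cdots[a_n,b_n]\rangle$. For (1), it is enough to find, for each prime $p$, a class in $H^2(G;\ZZ)$ whose value on $[\Sigma]$ is prime to $p$.

Let $E$ be the skew field $\mn{\FF_p}{G}$, with $\Gamma$ acting by left multiplication, and let $E'$ be the same skew field with $g$ acting by right multiplication by $g^{-1}$. Multiplication is a $\Gamma$-invariant pairing $E'\otimes E\to E$. The left $E$-vector space $H_1(\Sigma;E')$ has dimension at least $-\chi(\Sigma)>0$, and its dual is $H^1(\Sigma;E)$. By Poincar\'e duality, there are therefore derivations $e\colon\Gamma\to E'$ and $d\colon\Gamma\to E$ such that $\langle e\smile d,[\Sigma]\rangle\neq0$. The map $d'(g)=e(g)g$ is a right derivation, and
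$$(e\smile d)(g,h)=e(g)\,g\,d(h)=d'(g)\,d(h).$$

The Fox derivative of the relator with respect to $b_n$ is the difference of two elements of $\Gamma$ with distinct images in $H_1(\Sigma;\QQ)$. It is therefore a unit in $\mn{\ZZ}{G}$. So a derivation from $\Gamma$ to $\mn{\ZZ}{G}$, or to $E$, is freely determined by its values on the other $2n-1$ generators. The same holds for right derivations. Hence $d$ and $d'$ lift to $\mn{\ZZ}{G}$. By Proposition \ref{prop:independent}(1) and Theorem \ref{thm:extension}, the lifts extend to $G$. The resulting cocycle $c$ has non-zero value on $[\Sigma]$ modulo $p$, and so does one of its coefficients $c_u$. This proves (1).

For (2), take $\kk=\QQ$. Then $G$ is the inverse limit of the rationalized lower central quotients of $\Gamma$. By the rational form of Stallings' theorem \cite{Stallings}, $f$ induces isomorphisms on these quotients, so $\Gamma\to G$ factors through $\pi_1(Y)$. By (1), there is a class in $H^2(Y;\ZZ)$ that takes the value $1$ on $f_*[\Sigma]$.
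\end{proof}

\begin{remark}
The hypothesis on the genus is sharp, as the sphere and the torus are nilpotent. Applying (1) to each factor of $\Sigma^k$, one obtains Maurer--Cartan spaces with an infinite cyclic summand in $H_{2k}(-;\ZZ)$ for every $k\geq1$.
\end{remark}

\section{Relation to Bousfield's localization}
Let $R$ be a subring of $\QQ$ or a prime field $\FF_\ell$, and let $X\to X_{HR}$ be Bousfield's localization with respect to $H_*(-;R)$ \cite{Bousfield}. The completion $R_\infty X$ is local, so it receives a map from $X_{HR}$. The localization always has the same $R$-homology as $X$, and one might expect it to have no homology at the primes that are invertible in $R$.

\begin{theorem} \label{thm:localization}
Let $X=S^1\vee S^1$.
\begin{enumerate}
\item If the prime $p$ is invertible in $R$, then $H_2(X_{HR};\FF_p)$ and $H_2(R_\infty X;\FF_p)$ are infinite dimensional.
\item The group $H_1(X_{H\QQ};\ZZ)$ contains a copy of $\QQ/\ZZ$.
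\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\exp(\free(\xi,\eta))$, taken over $\QQ$ if $R\subseteq\QQ$ and over $\QQ_\ell$ if $R=\FF_\ell$. The fundamental group of $R_\infty X$ is the $R$-completion of $\Phi$ \cite[IV.5.3]{BK}, and the inclusion $\Phi\to G$ extends to it. For $R=\FF_\ell$, this is because the closure of the image of $\Phi$ in the unipotent $\ell$-adic group $G_i$ is a pro-$\ell$ group. So if $Y$ is either $X_{HR}$ or $R_\infty X$, then the inclusion factors as
$$\Phi\to\pi_1(Y)\to G.$$
The degree $p$ map of the circle is an $R$-homology equivalence and $Y$ is local, so every element of $\pi_1(Y)$ has a $p$th root. The mod $p$ cycles $z(x^m,y)$ can therefore be formed in $\pi_1(Y)$. By Lemma \ref{lemma:evaluation}(2), they are linearly independent in $H_2(\pi_1(Y);\FF_p)$, which is a quotient of $H_2(Y;\FF_p)$. This proves (1).

Now let $Y=X_{H\QQ}$. For each $p$, we have found a class $z\in H_2(Y;\FF_p)$ that pairs non-trivially with a class in $H^2(Y;\ZZ)$. Since $H_2(Y;\ZZ)$ is a torsion group, $z$ is not the reduction of an integral class. Its Bockstein is thus an element of order $p$ in $H_1(Y;\ZZ)$. This group is divisible, because $\pi_1(Y)$ has all roots, and (2) follows.
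\end{proof}

\begin{remark}
For $R=\FF_\ell$, the proof shows that the free pro-$\ell$ group of rank two, viewed as an abstract group, has non-split central extensions by $\ZZ/p$ for every prime $p\neq\ell$. No finite $\ell$-group has such an extension.
\end{remark}

\section{Exponential groups and Milnor's conjecture}
Milnor \cite{Milnor} conjectured that for a finite dimensional Lie group $K$ with underlying discrete group $K^\delta$, the map $BK^\delta\to BK$ induces an isomorphism on homology with finite coefficients, and he proved this for solvable groups. Over $\mathbb{R}$ or $\mathbb{C}$, the group $\exp(\free(\xi,\eta))$ is a contractible inverse limit of nilpotent Lie groups, so Theorem \ref{thm:main} shows that the statement does not pass to inverse limits. A small modification gives an example modelled on a Banach space.

\begin{theorem} \label{thm:milnor}
There is a contractible Banach--Lie group $K$, real or complex, such that $H_2(BK^\delta;\FF_p)$ is infinite dimensional for every prime $p$.
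\end{theorem}

\begin{proof}
Let $\kk$ be $\mathbb{R}$ or $\mathbb{C}$. Let $I$ be the Banach space of non-commutative power series $a=\sum_\omega a_\omega\omega$ in $\xi$ and $\eta$, without constant term, such that
$$\|a\|=\sum_\omega\frac{|a_\omega|}{|\omega|!}<\infty,$$
where $|\omega|$ is the length of the monomial $\omega$. A multinomial coefficient with $n$ positive parts is at least $n!$, so
$$\|a_1\cdots a_n\|\leq\frac{1}{n!}\|a_1\|\cdots\|a_n\|$$
for $a_1,\ldots,a_n\in I$. Hence the exponential and logarithm series define mutually inverse analytic maps between $I$ and $1+I$. It follows that the Baker--Campbell--Hausdorff product is defined and analytic on all of the closed subspace $\mathfrak{k}=I\cap\free(\xi,\eta)$. This makes $\mathfrak{k}$ into a contractible Banach--Lie group $K$. It is a subgroup of $\exp(\free(\xi,\eta))$ that contains $\Phi$ and is closed under taking roots. The chains $z(x^m,y)$ therefore lie in the bar complex of $K$, and Lemma \ref{lemma:evaluation}(2) applies.
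\end{proof}

\begin{remark}
This has no bearing on the conjecture in finite dimensions. Our method also leaves open whether $\MC_\bullet(\g)$ is rational for Lie algebras such as $\mathfrak{sl}_n(t\kk[[t]])$, which are not solvable and are not covered by Theorem \ref{thm:main}.
\end{remark}

\end{document}
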